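\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\enpar}[1]{\left(#1\right)}
\newcommand{\enbrace}[1]{\left\lbrace#1\right\rbrace}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\med}{\operatorname{med}}

\title[Isometries by majority vote]{Isometries by majority vote: a short proof that Figiel's theorem fails in $p$-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-Banach spaces, isometries, Figiel's theorem, median, Lipschitz-free $p$-spaces}

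\begin{document}

\begin{abstract}
By a theorem of Figiel, an isometric embedding between real Banach spaces that fixes the origin has a linear left inverse on the span of its range. Albiac, Ansorena and C\'uth recently proved that, for $0<p<1$, every nonzero real Banach space $X$ has an isometric embedding with no such inverse into a $p$-Banach space isomorphic to the Lipschitz-free $p$-space $\F_p(X)$. We give a short proof of their theorem. The counterexample is written down explicitly in $X^5$, with a $p$-norm built from the median of the norms of the coordinates, and is then transferred to a quotient of $\F_p(X)$ by the universal property. No estimate on the geometry of $\F_p(X)$ is needed. The proof also shows that the target can instead be taken locally convex, and finite-dimensional when $X$ is.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Maps that preserve the distances of a real Banach space tend to respect its linear structure too. Mazur and Ulam \cite{MazurUlam1932} proved that a surjective isometry between real Banach spaces is affine. An isometry that is not onto need not be affine, but Figiel discovered that it can always be undone by a linear operator. His result is one of the ingredients in the proof by Godefroy and Kalton \cite{GodefroyKalton2003} that an isometric embedding of a separable Banach space can be replaced with a linear one. In the statement, and below, $[A]$ stands for the closed linear span of a set $A$.

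\begin{theorem}[see \cite{Figiel1968}]\label{thm:Figiel}
If $\varphi\colon X\to Y$ is an isometric embedding between real Banach spaces and $\varphi(0)=0$, then $T\circ\varphi=\Id_X$ for some linear contraction $T\colon[\varphi(X)]\to X$.
\end{theorem}

Both theorems can be formulated for \emph{$p$-Banach spaces}, $0<p<1$. These are the complete quasi-normed spaces whose quasi-norm is a \emph{$p$-norm}, meaning that $\norm{u+v}^p\le\norm{u}^p+\norm{v}^p$ for all $u$ and $v$. The Mazur--Ulam theorem remains true in this class, by a result of Rolewicz \cite{Rolewicz1968}. According to \cite{AAC2026}, Kalton asked in 2003 whether Figiel's theorem does as well. Albiac, Ansorena and C\'uth answered the question in the negative, in the following strong form.

\begin{theorem}[{see \cite[Theorem 1.2]{AAC2026}}]\label{thm:main}
Let $0<p<1$. For every nonzero real Banach space $X$ there exist a real $p$-Banach space $Y$, isomorphic to the Lipschitz-free $p$-space $\F_p(X)$, and an isometric embedding $\varphi\colon X\to Y$ such that
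\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item\label{it:span} $\varphi(0)=0$ and $[\varphi(X)]=Y$, and
\item\label{it:noinverse} no linear map $T\colon\spn(\varphi(X))\to X$, bounded or not, satisfies $T\circ\varphi=\Id_X$.
\end{enumerate}
\end{theorem}

The proof in \cite{AAC2026}, which is the only earlier one we know of, takes place inside $\F_p(X)$. The space $Y$ is the quotient of $\F_p(X)$ by a line, and the difficulty is to show that passing to the quotient shortens no elementary molecule. For this the authors derive a concentration inequality from the atomic formula for the $p$-norm of $\F_p(X)$, construct a vector that is uniformly far from all multiples of differences of two molecules, and apply a perturbation argument. They then identify $Y$ using a lemma on hyperplanes and the isomorphism $\F_p(X)\oplus\RR\simeq\F_p(X)$ from \cite{AACD2020b}.

Our purpose is to prove Theorem~\ref{thm:main} without these steps. We send $x\in X$ to five copies of itself, and displace the $k$th copy slightly when $x$ lies in the $k$th of five disjoint balls. For any two points $x$ and $y$, at least three of the five copies still report the true distance $\norm{x-y}$, so the median of the five distances is exact. The median does not obey the triangle inequality, but its maximum with $p$ times the largest of the five distances obeys the $p$-triangle inequality. This gives an isometric embedding into a $p$-Banach space.

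What rules out a left inverse is a single linear relation. Fix a unit vector $z\in X$, and suppose that a map $\varphi$ from $X$ into a vector space satisfies
\begin{equation}\label{eq:relation}
\sum_{j=1}^5\varphi(2jz)=(31-p)\,\varphi(z).
\end{equation}
Then \ref{it:noinverse} holds. Indeed, applying a linear left inverse of $\varphi$ to both sides would give $30z=(31-p)z$, which is false because $p<1$.

To reach a target isomorphic to $\F_p(X)$ we need only the defining properties of this space, which was introduced in \cite{AlbiacKalton2009} (see also \cite[Section~4]{AACD2020}). It is a $p$-Banach space, and it comes with an isometric embedding $\delta\colon X\to\F_p(X)$ such that $\delta(0)=0$ and $[\delta(X)]=\F_p(X)$. Its \emph{universal property} states that for every Lipschitz map $f$ from $X$ into a $p$-Banach space $Z$ with $f(0)=0$ there is a linear operator $\widehat f\colon\F_p(X)\to Z$ with
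\[
\widehat f\circ\delta=f,\qquad \lVert\widehat f\,\rVert=\operatorname{Lip}(f).
\]

Several ideas below come from earlier work. We take from \cite{AAC2026} the plan of forcing one linear relation by dividing $\F_p(X)$ by a line, and the use of five disjointly supported bump functions centered along a ray. Lemma~\ref{lem:shift} is a concrete instance of the complementation of $\ell_p$ in Lipschitz-free $p$-spaces over infinite metric spaces \cite[Theorem~3.1]{AACD2020b}, and we prove it directly. Inequalities of the form \eqref{eq:lopsided} are those that define the strong b-metrics of Kirk and Shahzad \cite[\S12.4]{KirkShahzad2014}. Our contribution is the explicit embedding and the median $p$-norm that makes it isometric. We do not recover the concentration inequality of \cite{AAC2026}, nor its application there to the isometric $p$-lifting property.

Section~\ref{sec:median} contains the counterexample in $X^5$, and Section~\ref{sec:quotient} completes the proof of Theorem~\ref{thm:main}. From now on $0<p<1$, $X$ is a nonzero real Banach space, and $z\in X$ is a unit vector. The symbol $\simeq$ denotes linear isomorphism. Basic facts on $p$-Banach spaces can be found in \cite{KPR1984}.

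\section{An isometric embedding from the median}\label{sec:median}\noindent
The \emph{median} of five real numbers $t_1,\dots,t_5$ is the third term of their nondecreasing rearrangement. It equals $t$ whenever three of the numbers equal $t$, and it increases by at most $c$ if each of the numbers increases by at most $c$. For $u=(u_1,\dots,u_5)\in X^5$ put
\[
m(u)=\med\enpar{\norm{u_1},\dots,\norm{u_5}},\qquad M(u)=\max_{1\le k\le5}\norm{u_k},
\]
and
\[
N(u)=\max\enbrace{m(u),\,pM(u)}.
\]

\begin{lemma}\label{lem:pnorm}
$(X^5,N)$ is a $p$-Banach space.
\end{lemma}

\begin{proof}
The function $N$ is absolutely homogeneous, and $pM\le N\le M$. Since $M$ is a complete norm, only the $p$-triangle inequality needs to be checked.

Let $u,v\in X^5$. We have $\norm{u_k+v_k}\le\norm{u_k}+M(v)$ for every $k$, so that $m(u+v)\le m(u)+M(v)$ and $M(u+v)\le M(u)+M(v)$. Therefore
\begin{equation}\label{eq:lopsided}
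N(u+v)\le N(u)+M(v)\le N(u)+\frac1p N(v).
\end{equation}
Write $a=N(u)$ and $b=N(v)$. We may assume that $a\ge b>0$. The concave function $t\mapsto t^p$ lies below its tangent at $a$, whence
\[
N(u+v)^p\le\enpar{a+\frac bp}^p\le a^p+a^{p-1}b\le a^p+b^p.\qedhere
\]
\end{proof}

Next, consider the $1$-Lipschitz functions
\[
h_k(x)=\max\enbrace{0,\,1-\norm{x-2kz}},\qquad x\in X,\quad k=1,2,\dots.
\]
The open unit balls centered at the points $2kz$ are pairwise disjoint, so at each point of $X$ at most one $h_k$ is nonzero. Hence, for all $x,y\in X$,
\begin{equation}\label{eq:two}
h_k(x)=h_k(y)=0\quad\text{for all but at most two indices }k.
\end{equation}
Moreover, for every integer $n$,
\begin{equation}\label{eq:values}
h_k(nz)=\begin{cases}1&\text{if }n=2k,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:embedding}
The map $\psi\colon X\to(X^5,N)$ given by
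\[
\psi(x)=\bigl(x+(1-p)\,h_k(x)\,z\bigr)_{k=1}^5
\]
is an isometric embedding. It vanishes at $0$ and satisfies \eqref{eq:relation}.
\end{proposition}

\begin{proof}
Let $x,y\in X$ and $u=\psi(x)-\psi(y)$, so that
\[
u_k=x-y+(1-p)\bigl(h_k(x)-h_k(y)\bigr)z,\qquad k=1,\dots,5.
\]
By \eqref{eq:two}, at least three coordinates of $u$ are equal to $x-y$. Thus $m(u)=\norm{x-y}$. Since each $h_k$ is $1$-Lipschitz,
\[
pM(u)\le p(2-p)\norm{x-y}\le\norm{x-y}.
\]
Hence $N(u)=\norm{x-y}$.

By \eqref{eq:values}, $\psi(0)=0$, every coordinate of $\psi(z)$ is $z$, and every coordinate of $\sum_{j=1}^5\psi(2jz)$ is
\[
(2+4+6+8+10)z+(1-p)z=(31-p)z.\qedhere
\]
\end{proof}

This already answers Kalton's question: $\psi$, regarded as a map into $[\psi(X)]$, has properties \ref{it:span} and \ref{it:noinverse} of Theorem~\ref{thm:main}. Since $N$ is equivalent to the norm $M$, this target is locally convex, and it is finite-dimensional if $X$ is. So Figiel's theorem depends on the convexity of the unit ball of the target, and local convexity of its topology is not enough.

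\section{The quotient of the Lipschitz-free \texorpdfstring{$p$}{p}-space}\label{sec:quotient}\noindent
We now impose the relation \eqref{eq:relation} on $\F_p(X)$. Set
\[
\rho=\sum_{j=1}^5\delta(2jz)-(31-p)\,\delta(z).
\]
The functions $h_k$ with $k\ge5$ show that dividing by $\rho$ merely removes one coordinate from a complemented copy of $\ell_p$.

\begin{lemma}\label{lem:shift}
$\F_p(X)/[\rho]\simeq\F_p(X)$.
\end{lemma}

\begin{proof}
Index the unit vector basis of $\ell_p$ as $(e_k)_{k\ge5}$. By \eqref{eq:two}, the map $h\colon X\to\ell_p$ given by $h(x)=(h_k(x))_{k\ge5}$ is $2^{1/p}$-Lipschitz. As $h(0)=0$, it has a linearization $H=\widehat h\colon\F_p(X)\to\ell_p$. Put
\[
w_5=\rho,\qquad w_k=\delta(2kz)-\delta((2k+1)z),\quad k\ge6.
\]
Then $H(w_k)=e_k$ for all $k\ge5$, by \eqref{eq:values}. Since $\norm{w_k}=1$ for $k\ge6$, the sequence $(w_k)_{k\ge5}$ is bounded. By the $p$-triangle inequality there is a bounded linear operator $J\colon\ell_p\to\F_p(X)$ with $J(e_k)=w_k$, and $H\circ J=\Id_{\ell_p}$. Consequently, $(\alpha,\nu)\mapsto J(\alpha)+\nu$ is an isomorphism from $\ell_p\oplus\ker H$ onto $\F_p(X)$. It maps $(e_5,0)$ to $\rho$, so
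\[
\F_p(X)/[\rho]\simeq\enpar{\ell_p/[e_5]}\oplus\ker H\simeq\ell_p\oplus\ker H\simeq\F_p(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be the $p$-Banach space $\F_p(X)/[\rho]$, which is isomorphic to $\F_p(X)$ by Lemma~\ref{lem:shift}. Denote the quotient map by $q$ and define $\varphi=q\circ\delta$. Property \ref{it:span} is inherited from $\delta$, because $q$ is continuous and onto. The identity $q(\rho)=0$ says that $\varphi$ satisfies \eqref{eq:relation}, and this gives \ref{it:noinverse}.

To see that $\varphi$ is isometric, use Lemma~\ref{lem:pnorm} and Proposition~\ref{prop:embedding} to linearize $\psi$ to a contraction $\widehat\psi\colon\F_p(X)\to(X^5,N)$. Since $\psi$ satisfies \eqref{eq:relation}, we have $\widehat\psi(\rho)=0$. Hence $\widehat\psi=A\circ q$ for a linear contraction $A\colon Y\to(X^5,N)$, and so $\psi=A\circ\varphi$. For all $x,y\in X$ it follows that
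\begin{align*}
\norm{x-y}=N\bigl(\psi(x)-\psi(y)\bigr)&\le\norm{\varphi(x)-\varphi(y)}\\
&\le\norm{\delta(x)-\delta(y)}=\norm{x-y}.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC2026}
F.~Albiac, J.~L. Ansorena, and M.~C\'uth, \emph{Isometries without linear shadows: failure of Figiel's theorem beyond local convexity}, preprint (2026), arXiv:2610.07448.

\bibitem{AACD2020}
F.~Albiac, J.~L. Ansorena, M.~C\'uth, and M.~Doucha, \emph{Lipschitz free $p$-spaces for $0<p<1$}, Israel J. Math. \textbf{240} (2020), 65--98.

\bibitem{AACD2020b}
F.~Albiac, J.~L. Ansorena, M.~C\'uth, and M.~Doucha, \emph{Embeddability of $\ell_p$ and bases in Lipschitz free $p$-spaces for $0<p\le1$}, J. Funct. Anal. \textbf{278} (2020), no.~4, 108354.

\bibitem{AlbiacKalton2009}
F.~Albiac and N.~J. Kalton, \emph{Lipschitz structure of quasi-Banach spaces}, Israel J. Math. \textbf{170} (2009), 317--335.

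\bibitem{Figiel1968}
T.~Figiel, \emph{On non linear isometric embeddings of normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{16} (1968), 185--188.

\bibitem{GodefroyKalton2003}
G.~Godefroy and N.~J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{KPR1984}
N.~J. Kalton, N.~T. Peck, and J.~W. Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser., vol.~89, Cambridge University Press, Cambridge, 1984.

\bibitem{KirkShahzad2014}
W.~Kirk and N.~Shahzad, \emph{Fixed point theory in distance spaces}, Springer, Cham, 2014.

\bibitem{MazurUlam1932}
S.~Mazur and S.~Ulam, \emph{Sur les transformations isom\'etriques d'espaces vectoriels norm\'es}, C. R. Acad. Sci. Paris \textbf{194} (1932), 946--948.

\bibitem{Rolewicz1968}
S.~Rolewicz, \emph{A generalization of the Mazur--Ulam theorem}, Studia Math. \textbf{31} (1968), 501--505.

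\end{thebibliography}

\end{document}
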